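\documentclass[11pt,a4paper]{amsart}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\QQ{\mathbb{Q}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[Large class numbers in consecutive fields]{Large class numbers of consecutive real quadratic fields: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Class number, real quadratic field, short Euler product, consecutive quadratic residues}
\subjclass[2020]{Primary 11R29; Secondary 11R11, 11M20.}

\begin{document}

\begin{abstract}
Cherubini, Fazzari, Granville, Kala and Yatsyna found $x^{1/2-o(1)}$ integers $d\leq x$ for which each of $\QQ(\sqrt{d+1}),\dots,\QQ(\sqrt{d+k})$ has class number $\gg_k \sqrt d\log\log d/\log d$. We give a short elementary proof of their theorem, which needs no zero-density estimate, no sieve theorem and no Weil bound.
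\end{abstract}

\maketitle

\section{Introduction}

Gauss's conjecture that infinitely many real quadratic fields have class number one remains unproved, but much is known about the opposite extreme. Littlewood \cite{littlewood} showed that the Generalized Riemann Hypothesis implies
\[
h_{\QQ(\sqrt d\,)}\ll \frac{\sqrt d}{\log d}\log\log d ,
\]
and Montgomery and Weinberger \cite{mw} proved unconditionally that this order of magnitude is reached infinitely often. Lamzouri \cite{lamzouri} sharpened their result to the conjecturally optimal constant, for $x^{1/2+o(1)}$ discriminants up to $x$.

Although such fields are expected to be rare, Cherubini, Fazzari, Granville, Kala and Yatsyna \cite{cfgky} discovered that they occur in arbitrarily long runs. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[\cite{cfgky}]\label{main}
For each positive integer $k$ there is a constant $c_k>0$ such that, as $x\to\infty$, at least $x^{1/2-o(1)}$ integers $d\leq x$ satisfy
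\[
h_{\QQ(\sqrt{d+j}\,)}\geq c_k\frac{\sqrt d}{\log d}\log\log d\qquad\text{for all } j=1,\dots,k.
\]
\end{theorem}

We keep the construction of \cite{cfgky}. One takes $d=n^2$ with $n$ divisible by $1,\dots,k$, so that all $k$ fields have a small unit, and one confines $n$ to a progression in which the small primes split. The proof in \cite{cfgky} then calls on three substantial tools, and we remove all three.

The first is the approximation of $L(1,\chi)$ by a short Euler product for almost all $\chi$. It is quoted there from Granville and Soundararajan \cite[Proposition 2.2]{gs}, who attribute it essentially to Elliott and derive it from zero-density estimates and the large sieve. We prove what is needed (Lemma~\ref{lem:L}) by moving slightly to the right of $s=1$ and applying the Cauchy--Schwarz inequality once. The only character sum estimate involved is the trivial one that comes from periodicity.

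The second is Weil's bound, which supplies the progression. Since one residue class for each prime is enough, a few lines of Brauer's colouring argument \cite{brauer} can take its place (Lemma~\ref{lem:residues}).

The third is a lower-bound sieve, which is used, together with a count of square divisors and a Pell equation, to keep the discriminants large. We observe that the small unit itself forces different values of $n$ of about the same size to give different fields (Lemma~\ref{lem:distinct}). Thus few discriminants can be very small, and a union bound does the rest (Lemma~\ref{lem:disc}). The same observation disposes of the exceptional characters.

Beyond the basic theory of quadratic fields and Dirichlet characters, the proof quotes only the class number formula, Mertens' estimate and van der Waerden's theorem for two colours.

\medskip

The individual techniques are classical. The statement of Lemma~\ref{lem:L} goes back to \cite{mw}, where it is deduced from zero-density estimates. Large sieve arguments for $\sum\chi(p)/p$ go back to Bateman, Chowla and Erd\H{o}s \cite{bce} (see also \cite{ek}), and high powers of such sums are used in \cite{gs,lamzouri}. Applying Cauchy--Schwarz to a sum over the exceptional set is the device of Hal\'asz and Montgomery \cite{montgomery}. Treating large square divisors of a quadratic polynomial by means of units is Estermann's idea \cite{estermann}. Our contribution is to put these ideas in a form in which each step is short and elementary.

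\medskip

Theorem~\ref{main} now has analogues for abelian cubic fields \cite{dousselin} and for pure fields \cite{by,dk}, and a qualitative version for cubic fields ordered by discriminant \cite{kp}. Bernardini \cite{bernardini} used the same three tools as \cite{cfgky} to produce tuples of real quadratic fields with smaller class numbers. We also mention that a zero-free half-plane for Dirichlet $L$-functions, as recently announced in \cite{qrh}, would give Lemma~\ref{lem:L} with no exceptions. That is a far deeper statement, and we make no use of it.

\medskip

In Section~\ref{S3}, which is not needed for Theorem~\ref{main}, we check that reinstating Weil's bound recovers the dependence on $k$ found in \cite{cfgky}, namely $c_k\gg k^{-5/2}$, with $k^{-2}$ for the geometric mean of the class numbers.

\medskip

Throughout, $k$ is fixed, $j\in\{1,\dots,k\}$, the letter $p$ denotes a prime, and $x$ is sufficiently large in terms of $k$. The constants implied by $O$, $\ll$ and $\gg$ are absolute unless a subscript indicates otherwise, while $o(\cdot)$ refers to $x\to\infty$ with $k$ fixed.

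\section{Proof of Theorem \ref{main}}\label{S2}

If a real quadratic field has discriminant $D$, fundamental unit $\eps_D>1$ and primitive character $\chi_D=(\frac{D}{\cdot})$, then its class number is
\begin{equation}\label{eq:cnf}
h=\frac{\sqrt D\,L(1,\chi_D)}{2\log\eps_D}.
\end{equation}
We estimate in turn the regulator, the $L$-value and the discriminant.

As in \cite{cfgky}, we look for $d$ among squares $n^2$. Suppose that
\begin{equation}\label{eq:n}
\tfrac14\sqrt x<n\leq\tfrac13\sqrt x\qquad\text{and}\qquad k!\mid n .
\end{equation}
Since $n^2<n^2+j<(n+1)^2$, the field $\QQ(\sqrt{n^2+j})$ is real quadratic. Its discriminant $D_j(n)$ is either the squarefree part of $n^2+j$ or four times it, so $D_j(n)\leq4(n^2+j)\leq x$. The number
\[
\eta_j(n)=\frac{\big(n+\sqrt{n^2+j}\,\big)^2}{j}=1+\frac{2n^2}{j}+\frac{2n}{j}\sqrt{n^2+j}
\]
is an algebraic integer of norm $1$, and $1<\eta_j(n)\leq 4(n^2+j)\leq x$. Hence
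\begin{equation}\label{eq:reg}
\log\eps_{D_j(n)}\leq\log x .
\end{equation}
The same unit tells the fields apart.

\begin{lemma}\label{lem:distinct}
For each $j$, the map $n\mapsto D_j(n)$ is injective on the integers satisfying \eqref{eq:n}.
\end{lemma}

\begin{proof}
If $n<n'$ give the same field, then $u=\eta_j(n')/\eta_j(n)$ is a unit of norm $1$ in that field. As $\eta_j(n)$ increases with $n$ while $\eta_j(n)/n^2$ decreases, we have $1<u<(n'/n)^2<2$. The trace $u+1/u$ is then an integer strictly between $2$ and $3$, which is absurd.
\end{proof}

We turn to the $L$-values. Put $\ell=\log x$ and $y=\sqrt{\ell}$, and recall Mertens' estimate
\begin{equation}\label{eq:mertens}
\sum_{p\leq t}\frac1p=\log\log t+O(1)\qquad(t\geq2).
\end{equation}
The sum of a non-principal character $\psi$ modulo $Q$ over any interval is at most $Q$ in absolute value, so partial summation gives
\begin{equation}\label{eq:tail}
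\bigg|\sum_{m>N}\frac{\psi(m)}{m^s}\bigg|\leq\frac QN\qquad(s\geq1,\ N\geq 1).
\end{equation}

\begin{lemma}\label{lem:L}
For all but $O(x^{1/3})$ fundamental discriminants $1<D\leq x$, we have
\[
\log L(1,\chi_D)=\sum_{p\leq y}\frac{\chi_D(p)}{p}+O(1).
\]
\end{lemma}

\begin{proof}
Let $\sigma=1+\ell^{-3}$ and $z=\ell^{40}$. We have
\begin{equation}\label{eq:sigma}
\sum_{m\geq2}\frac1{m^\sigma}\leq \ell^3,
\qquad
\sum_{m\leq x^2}\Big(\frac1m-\frac1{m^\sigma}\Big)\leq\frac{1}{\ell^{3}}\sum_{m\leq x^2}\frac{\log m}{m}\ll\frac1\ell .
\end{equation}
Write $S(\chi)=\sum_{p>z}\chi(p)p^{-\sigma}$. Let $\cE$ be the set of characters $\chi_D$ with $1<D\leq x$ and $|S(\chi_D)|>1$, and put $R=|\cE|\leq x$. We first show that $R\ll x^{1/3}$.

Let $r$ be the least even integer with $z^r\geq x^3$, so that $r\leq\ell$ and $z^r<z^2x^3$. Let $a_m$ be the number of ordered $r$-tuples of primes greater than $z$ with product $m$. Then $a_m\leq r!\leq\ell^r$, and $a_m=0$ unless $m>x^3$. Also $\sum_m a_mm^{-\sigma}\leq\ell^{3r}$ by \eqref{eq:sigma}. Since $r$ is even and the characters are real,
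\[
R\leq\sum_{\chi\in\cE}S(\chi)^r=\sum_{m>x^3}\frac{a_m}{m^\sigma}\sum_{\chi\in\cE}\chi(m).
\]
By the Cauchy--Schwarz inequality,
\[
R^2\leq\bigg(\sum_m\frac{a_m^2}{m^\sigma}\bigg)\sum_{\chi,\chi'\in\cE}\ \sum_{m>x^3}\frac{\chi(m)\chi'(m)}{m^\sigma}
\leq\ell^{4r}\Big(R\,\ell^3+\frac{R^2}{x}\Big).
\]
Here we used \eqref{eq:sigma} when $\chi=\chi'$. When $\chi\neq\chi'$ we used \eqref{eq:tail}, because $\chi\chi'$ is then a non-principal character to a modulus at most $x^2$. As $R\leq x$ and $\ell^{4r}=z^{r/10}<\ell^8x^{3/10}$, we obtain $R\ll\ell^{11}x^{3/10}\ll x^{1/3}$.

Now let $\chi=\chi_D\notin\cE$. The Euler product converges absolutely at $\sigma$, and so
\[
\log L(\sigma,\chi)=\sum_{p\leq z}\frac{\chi(p)}{p^\sigma}+S(\chi)+O(1)=\sum_{p\leq y}\frac{\chi(p)}{p}+O(1).
\]
In the last step we replaced $p^\sigma$ by $p$ using \eqref{eq:sigma}, and dropped the primes between $y$ and $z=y^{80}$ using \eqref{eq:mertens}. In particular $L(\sigma,\chi)\gg1/\log\ell$. On the other hand, cutting both Dirichlet series at $x^2$ and applying \eqref{eq:tail} and \eqref{eq:sigma}, we get $L(1,\chi)=L(\sigma,\chi)+O(1/\ell)$. Thus $L(1,\chi)=(1+o(1))L(\sigma,\chi)$, and the lemma follows.
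\end{proof}

To make the sum in Lemma~\ref{lem:L} large, we want the small primes to split in all $k$ fields. Van der Waerden's theorem (see \cite{gr} for a short proof) asserts that for each $K$ there is an integer $B$ such that every two-colouring of $\{1,\dots,B\}$ contains a monochromatic arithmetic progression of $K$ distinct terms. The following application of it is Brauer's \cite{brauer}.

\begin{lemma}\label{lem:residues}
There is an integer $B>k$, depending only on $k$, such that for every prime $p>B$ some integer $n_p$ satisfies
\[
\bigg(\frac{n_p^2+j}{p}\bigg)=1\qquad\text{for all }j=1,\dots,k.
\]
\end{lemma}

\begin{proof}
Take $B$ from van der Waerden's theorem with $K=k^2+1$, and let $p>B$. If $1,\dots,k$ are all quadratic residues modulo $p$, let $n_p=0$. Otherwise, fix a non-residue $g$ with $1\leq g\leq k$. Colouring $\{1,\dots,B\}$ by the Legendre symbol, we find $a,a+b,\dots,a+k^2b$, all with the same symbol. The symbols of $b$ and $gb$ are opposite, so one of these two numbers, say $c$, has the same symbol as $a$. For $0\leq i\leq k$ the number $a+ic$ belongs to our progression, and hence $ac^{-1}+i=(a+ic)c^{-1}$ is a non-zero square modulo $p$. Let $n_p$ be a square root of $ac^{-1}$ modulo $p$.
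\end{proof}

Let $\cA$ be the set of integers $n\in(\frac14\sqrt x,\frac13\sqrt x\,]$ such that
\[
n\equiv0\pmod{B!},\qquad n\equiv n_p\pmod p\quad\text{for }B<p\leq y .
\]
These integers satisfy \eqref{eq:n}. By the Chinese Remainder Theorem they form an arithmetic progression with difference $q=B!\prod_{B<p\leq y}p$. Since $q$ divides $\lfloor y\rfloor!$, we have $q\leq y^y=x^{o(1)}$, and therefore
\begin{equation}\label{eq:A}
|\cA|=\frac{\sqrt x}{12q}+O(1)=x^{1/2-o(1)}.
\end{equation}
It turns out that almost every element of $\cA$ has large discriminants.

\begin{lemma}\label{lem:disc}
For all but $o(|\cA|)$ integers $n\in\cA$ and for every $j$, the integer $(n^2+j)/j$ is squarefree and coprime to $j$. In particular, $D_j(n)\geq n^2/k$.
\end{lemma}

\begin{proof}
Fix $j$, and write $F=(n^2+j)/j=1+n(n/j)$. No prime $p\leq B$ divides $F$, since such a prime divides $n$; in particular $F$ is coprime to $j$. No prime $B<p\leq y$ divides $F$ either, by the choice of $n_p$. It remains to count the $n\in\cA$ for which $p^2\mid F$ for some $p>y$.

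If $y<p\leq x^{1/3}$, then $p\nmid 2jq$. So $n^2\equiv-j\pmod{p^2}$ has at most two solutions modulo $p^2$, and each accounts for at most $|\cA|/p^2+1$ elements of $\cA$. If $p^2\mid F$ for some $p>x^{1/3}$, then $D_j(n)\leq4(n^2+j)/p^2<x^{1/3}$, and by Lemma~\ref{lem:distinct} this holds for at most $x^{1/3}$ values of $n$ in all. The total is at most
\[
\sum_{y<p\leq x^{1/3}}2\Big(\frac{|\cA|}{p^2}+1\Big)+x^{1/3}\ll\frac{|\cA|}{y}+x^{1/3},
\]
which is $o(|\cA|)$ by \eqref{eq:A}, and remains so after summing over $j$. For the other $n$, the number $F$ divides the squarefree part of $n^2+j=jF$, whence $D_j(n)\geq F\geq n^2/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Remove from $\cA$ the exceptions to Lemma~\ref{lem:disc}, and also every $n$ for which some $D_j(n)$ is an exception to Lemma~\ref{lem:L}. By Lemma~\ref{lem:distinct}, the second step removes only $O(kx^{1/3})$ integers. So $(1-o(1))|\cA|=x^{1/2-o(1)}$ integers remain.

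Let $n$ be one of them, and let $D=D_j(n)$. For $B<p\leq y$ we have $\chi_D(p)=\big(\frac{n^2+j}{p}\big)=1$, so Lemma~\ref{lem:L} and \eqref{eq:mertens} give
\[
L(1,\chi_D)\gg\exp\bigg(\sum_{p\leq y}\frac1p-2\sum_{p\leq B}\frac1p\bigg)\gg\frac{\log\log x}{(\log B)^2}.
\]
Inserting this and \eqref{eq:reg} into \eqref{eq:cnf}, we arrive at
\begin{equation}\label{eq:final}
h_{\QQ(\sqrt{n^2+j}\,)}\gg\frac{\sqrt{D_j(n)}}{(\log B)^2}\cdot\frac{\log\log x}{\log x}.
\end{equation}
Put $d=n^2$. Then $x/16<d\leq x$ and $D_j(n)\geq d/k$, so the theorem holds with $c_k\gg k^{-1/2}(\log B)^{-2}$.
\end{proof}

\section{Uniformity}\label{S3}

The argument above works with any $B$ for which Lemma~\ref{lem:residues} holds. Van der Waerden's theorem gives a poor value, and a good one comes from Weil's bound, used as in \cite{cfgky}. This bound states that
\[
\bigg|\sum_{t\bmod p}\bigg(\frac{f(t)}{p}\bigg)\bigg|\leq(\deg f-1)\sqrt p
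\]
for every odd prime $p$ and every non-constant squarefree $f\in\mathbb{F}_p[t]$ (see \cite[Theorem 11.23]{ik}). If $p>4^{k+1}(k+1)^2$, then expanding the product below yields
\[
\sum_{t\bmod p}\ \prod_{i=0}^k\bigg(1+\bigg(\frac{t+i}{p}\bigg)\bigg)\geq p-2^{k+1}k\sqrt p>2^k(k+1).
\]
The classes $t=0,-1,\dots,-k$ contribute at most $2^k$ each. Hence there is a $t$ for which $t,t+1,\dots,t+k$ are all non-zero squares, and a square root of $t$ serves as $n_p$. We may therefore take $B=4^{k+1}(k+1)^2$. Then $\log B\ll k$, and so $c_k\gg k^{-5/2}$.

\medskip

For the geometric mean, denote by $s_j$ the largest integer whose square divides $j$. For the integers $d=n^2$ selected in Section~\ref{S2}, Lemma~\ref{lem:disc} shows that $D_j(n)\geq d/s_j^2$. Since
\[
\sum_{j\leq k}\log s_j\leq\sum_{s\geq2}\frac{k}{s^2}\log s\ll k,
\]
it follows from \eqref{eq:final} that
\[
\bigg(\prod_{j=1}^kh_{\QQ(\sqrt{d+j}\,)}\bigg)^{1/k}\gg\frac{\sqrt d\,\log\log d}{k^2\log d}.
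\]
These are the two uniform estimates of \cite[Section 3]{cfgky}.

\end{document}
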